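\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{quest}{Question}[section]
\newcounter{rem}[section]
\renewcommand{\therem}{\thesection.\arabic{rem}}
\newcommand{\rem}{\medskip\refstepcounter{rem}\noindent{\sc Remark \therem}\ \ }
\newcounter{exa}[section]
\renewcommand{\theexa}{\thesection.\arabic{exa}}
\newcommand{\exa}{\medskip\refstepcounter{exa}\noindent{\sc Example \theexa}\ \ }
\newcommand{\bPf}{\noindent\textsc{Proof}\ \ }
\newcommand{\PfOf}[1]{\noindent\textsc{Proof of #1}\ \ }
\newcommand{\ePf}{\hspace*{\fill}$\Box$\medskip\par}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\bar{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\PP}{\mathbb{P}}
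\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{On the Divisibility of Even $K$-Groups of\\ Rings of Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $F$ be a number field with ring of integers $\cO_F$. For each $m\geq 1$ the group
$K_{2m}(\cO_F)$ is finite and may be regarded as a twisted form of the class group. In particular,
if $F$ is quadratic and its character $\chi$ satisfies $\chi(-1)=(-1)^{m+1}$, then this group is
related to $L(-m,\chi)$ by an analogue of the class number formula. Class groups themselves have
the following \emph{divisibility property}: any given $n$ is the order of an ideal class in
infinitely many fields of any given degree $d\geq 2$ and signature. This is due to
Nagell~\cite{Nag} for imaginary quadratic fields, to Yamamoto~\cite{Yam} and Weinberger~\cite{Wein}
for real ones, and to Azuhata--Ichimura~\cite{AI} and Nakano~\cite{Nak} in general.

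The same property is expected of $K_{2m}(\cO_F)$. Indeed, Jordan, Klagsbrun, Poonen, Skinner and
Zaytman conjecture in~\cite{JKPSZ} that each odd prime $p$ divides its order for a \emph{positive
proportion} of the quadratic fields of either signature, and they determine the average size of the
$3$-torsion. For general $p$, however, even the existence of infinitely many such fields has been
out of reach. For the tame kernel $K_2(\cO_F)$ of real quadratic fields, this question was raised by
Kimura, who treated $p=3$ and $p=5$ in~\cite{Kim1} (see also Browkin~\cite{Bro}). Very recently he
has answered it for every prime~\cite{Kim2}, using the fields $\Q(\sqrt{1+4a^p})$ with $a$ in
suitable residue classes. We know of no earlier result valid for all $p$ concerning $K_4$ of
quadratic fields, or concerning $K_2$ of fields of a fixed degree $d\geq 3$ without proper
subfields other than $\Q$.

In this paper we establish the divisibility property, for every integer $n$, in the following cases:
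\begin{itemize}
\item for $K_4$ of imaginary quadratic fields;
\item for $K_2$ of totally real fields of any degree $d\geq 2$ with Galois group $S_d$;
\item for $K_2$ of complex cubic fields.
\end{itemize}

The contents are as follows. Section~\ref{sec:classes} constructs \'etale cohomology classes with
coefficients in $\Z/q\,(j)$, for $j=1,2,3$, on the curve $u(1-u)=x^q$, where $q$ is any prime power.
They are specialised in Section~\ref{sec:quad} to give Theorem~\ref{thm:quad}, which is quite
explicit. It says for instance that if $(n,6)=1$ then, \emph{for all but finitely many} $x\in\Q$,
the field $F=\Q(\sqrt{1-4x^n})$ has an element of order $n$ in $K_4(\cO_F)$ if it is imaginary and in
$K_2(\cO_F)$ if it is real. The real case extends Kimura's theorem from primes to composite orders
and removes the congruence conditions. We also deduce that for $5\leq p\leq 13$ and \emph{every}
$k\geq 2$, the prime $p$ divides infinitely many non-zero values $L(1-k,\chi)$ with $\chi$ quadratic.

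Fields of higher degree are the subject of Section~\ref{sec:higher}. There the required elements are
written down as products of Steinberg symbols, and the work lies in showing that their order is
large. The general plan of both sections, namely to specialise torsion classes from a curve, is the
one used for class groups by Gillibert and Levin~\cite{GL}. The last section explains which cases our
methods leave open.

We now fix some notation. Cohomology means continuous \'etale cohomology. For a prime $p$ we write
$R_F=\cO_F[1/p]$ and denote by $\kappa_a\in H^1(X,\Zp(1))$ the Kummer class of a unit $a$ on a
$\Z[1/p]$-scheme $X$. If $q$ is a power of $p$ then
\[
\beta:H^i(X,\Z/q\,(j))\longrightarrow H^{i+1}(X,\Zp(j))
\]
is the Bockstein map. Its image is the $q$-torsion subgroup and its kernel is the image of
$H^i(X,\Zp(j))$. If $X$ is a curve, the restriction of a class $\xi$ to $\bar X=X\otimes\Qb$ is
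written $\bar\xi$, and the order of $\bar\xi$ is called the \emph{geometric order} of $\xi$.

Let $w_j(F)=|H^0(F,\Q/\Z(j))|$, so that $w_2(\Q)=24$ and $w_3(\Q)=2$. For fixed $j\geq 1$ this number
is bounded in terms of $[F:\Q]$, and it equals $w_j(\Q)$ for all but finitely many quadratic $F$.
When $F$ is quadratic, $d_F$ is its discriminant, $\sigma$ its non-trivial automorphism, and (for odd
$p$) a superscript `$-$' denotes the part on which $\sigma=-1$. We shall use the following results,
in which $j\geq 2$.
\begin{description}
\item[(K1)] $H^2(R_F,\Zp(j))$ is finite, and
$H^1(R_F,\Zp(j))=H^1(F,\Zp(j))\cong\Zp^{\,\rho}\oplus\Zp/w_j(F)$, where $\rho=r_2(F)$ for even $j$ and
$\rho=r_1(F)+r_2(F)$ for odd $j$ (\cite{Tate},~\cite{Sou}).
\item[(K2)] $K_{2j-2}(\cO_F)\otimes\Zp\cong H^2(R_F,\Zp(j))$ if $j=2$~\cite{Tate}, or if $p$ is odd, or if
$F$ is totally imaginary~\cite[Thm.~VI.8.2]{Wei}.
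\item[(K3)] If $p$ is odd, $F$ is quadratic with character $\chi$ and $(-1)^jd_F>0$, then
$L(1-j,\chi)$ is a $p$-adic unit times $|H^2(R_F,\Zp(j))^-|/|H^1(R_F,\Zp(j))^-|$. This is a consequence
of the Main Conjecture (\cite{MW}; see~\cite{Kol}).
\end{description}
If $F$ is quadratic and $(-1)^jd_F>0$, then $\rho$ takes the same value for $F$ as for $\Q$. Hence
\begin{equation}\label{eq:crit}
w_j(F)\,(\sigma-1)\,H^1(R_F,\Zp(j))=0 .
\end{equation}
If in addition $p$ is odd and $w_j(F)=w_j(\Q)$, then $H^1(R_F,\Zp(j))^-=0$.

\section{The Classes $\eta_1$, $\eta_2$ and $\eta_3$}\label{sec:classes}
Fix a prime $p$, put $R=\Z[1/p]$ and let $U={\rm Spec}\,R[u,1/u(1-u)]$. The Gysin sequence for
$U\subset\mathbb{A}^1_R$, together with homotopy invariance, gives exact sequences
\begin{equation}\label{eq:gysin}
H^2(R,\Zp(j))\longrightarrow H^2(U,\Zp(j))\longrightarrow H^1(R,\Zp(j-1))^{\oplus 2}.
\end{equation}
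In particular the middle term is finitely generated for $j=2,3$.

\begin{lemma}\label{lem:U}
(i) $\kappa_u\cup\kappa_{1-u}=0$ in $H^2(U,\Zp(2))$.

(ii) The group $H^2(U,\Zp(3))$ is finite, and it is trivial if $p\geq 5$.
\end{lemma}
\bPf Part (i) is Tate's argument. Let $q$ be a power of $p$ and $\pi:U'\to U$ the finite \'etale cover
given by $v^q=u$. The norm of $1-v$ is $1-u$, so
$\kappa_u\cup\kappa_{1-u}=q\,\pi_*(\kappa_v\cup\kappa_{1-v})$. An element of a finitely generated
$\Zp$-module which is divisible by every such $q$ is zero.

For (ii), take $j=3$ in (\ref{eq:gysin}). By (K1) the right-hand term is $(\Zp/24)^{\oplus2}$ and the
left-hand term is finite. The latter vanishes for odd $p$ by (K2), because $K_4(\Z)=0$~\cite{Rog}.\ePf

\noindent By pull-back, $\kappa_a\cup\kappa_{1-a}=0$ on any $R$-scheme on which $a$ and $1-a$ are units.

Now let $q\geq5$ be a power of $p$ and put $k=\lceil q/2\rceil$. Define $\cC=\cC_q$ by gluing the affine
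$R$-curves
\[
u(1-u)=x^q\qquad\mbox{and}\qquad v^2-z^kv+z^{2k-q}=0
\]
along $z=1/x$, $v=z^ku$. It is a double cover of the projective $x$-line, hence proper over $R$.
It is also smooth. A singular point of the first chart would satisfy $2u=1$ and $x=0$, which is
incompatible with $u(1-u)=0$. At a point with $z=0$, the $z$-derivative of the second equation is a
unit if $q$ is odd, and the $v$-derivative is a unit if $p=2$. The generic fibre $C$ has genus
$\lfloor(q-1)/2\rfloor\geq2$, and its hyperelliptic involution $\iota:u\mapsto1-u$ extends to $\cC$.

\begin{prop}\label{prop:classes}
There is a power $c_p$ of $p$, independent of $q$ and equal to $1$ if $p\geq5$, with the following
property. For $j=1,2,3$ there exists $\eta_j\in H^1(\cC_q,\Z/q\,(j))$ such that $\iota^*\eta_j=-\eta_j$
and the geometric order of $\eta_j$ is at least $q/c_p$.
\end{prop}
\bPf Let $\Pi=\pi_1(U)$ and $\Delta=\pi_1(\bar U)$, and let $\varepsilon:\Pi\to\Zp^\times$ be the
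cyclotomic character. Fix a generator of $\Zp(1)$ and a compatible system of $p$-power roots of
$u(1-u)$. These give a cocycle $t:\Pi\to\Zp$ representing $\kappa_u+\kappa_{1-u}$, so that
$t(\gamma\gamma')=t(\gamma)+\varepsilon(\gamma)t(\gamma')$. Let $\Pi$ act on $V=\Zp^3$ by the matrices
\begin{equation}\label{eq:V}
\varepsilon\cdot\begin{pmatrix}1&0&0\\ t&\varepsilon&0\\ t^2&2t\varepsilon&\varepsilon^2\end{pmatrix}.
\end{equation}
This is a representation, since the displayed matrix sends $(1,a,a^2)^T$ to $(1,b,b^2)^T$ with
$b=t+\varepsilon a$. If $V'$ is the quotient given by the first two coordinates, we have exact sequences
\[
0\to\Zp(2)\to V'\to\Zp(1)\to0\qquad\mbox{and}\qquad 0\to\Zp(3)\to V\to V'\to0 .
\]
The connecting map $H^1(U,\Zp(1))\to H^2(U,\Zp(2))$ of the first is, up to sign, the cup product with
$\kappa_u+\kappa_{1-u}$. It kills $2\kappa_u$, by Lemma~\ref{lem:U}(i) and anticommutativity. So
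$2\kappa_u$ lifts to $H^1(U,V')$. If $h$ is the exponent of $H^2(U,\Zp(3))$, the second sequence shows
that $2h\kappa_u$ lifts to $H^1(U,V)$. We thus obtain a continuous cocycle
\[
\xi=(\xi_1,\xi_2,\xi_3)^T:\Pi\longrightarrow V\quad\mbox{with $\xi_1$ representing $2h\kappa_u$.}
\]
The open subscheme $\cC^\circ$ of $\cC$ where $x\neq0,\infty$ is finite \'etale over $U$. Its fundamental
group is $\Pi_q=\{\gamma:t(\gamma)\equiv0\bmod q\}$. On $\Pi_q$ the matrix (\ref{eq:V}) is diagonal
modulo $q$, so each $\xi_j$ defines a class in $H^1(\cC^\circ,\Z/q\,(j))$, which we again call $\xi_j$.
We need two facts about it.
\begin{claim}\label{cl:image}
The image of the homomorphism $\bar\xi_j:\pi_1(\bar C^\circ)\to\Z/q$ contains $4h$.
\end{claim}
\begin{claim}\label{cl:extend}
The class $12\xi_j$ extends to $\cC$.
\end{claim}
Granting these, set $\eta_j=(1-\iota^*)(12\xi_j)$. Clearly $\iota^*\eta_j=-\eta_j$. Since $\iota^*$ acts as
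$-1$ on $H^1(\bar C,\Z/q)$, we have $\bar\eta_j=24\bar\xi_j$, and the image of this homomorphism contains
$96h$. So we may take $c_p$ to be the $p$-part of $96h$.

\medskip
\PfOf{Claim~\ref{cl:image}} On $\Delta$ we have $\varepsilon=1$, and
$(\kappa_u,\kappa_{1-u}):\Delta\to\Zp^2$ is a surjective homomorphism. Choose $\gamma,\delta\in\Delta$
with $t(\gamma)=1$, $t(\delta)=0$ and $\kappa_u(\delta)=1$. Then $\delta$ acts trivially on $V$, and the
cocycle relation gives, for every $i\in\Z$,
\[
\xi(\gamma^i\delta\gamma^{-i})=\gamma^i\xi(\delta)=
\bigl(2h,\ \ \xi_2(\delta)+2hi,\ \ \xi_3(\delta)+2i\xi_2(\delta)+2hi^2\bigr)^T .
\]
All the elements $\gamma^i\delta\gamma^{-i}$ lie in $\pi_1(\bar C^\circ)$. Taking first and second
differences in $i$, we find $2h$ in the images of $\bar\xi_1$ and $\bar\xi_2$, and $4h$ in that of
$\bar\xi_3$.

\medskip
\PfOf{Claim~\ref{cl:extend}} The scheme $\cC$ is regular and the generic points of
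$\cC\setminus\cC^\circ$ have characteristic $0$. By Zariski--Nagata purity it therefore suffices to
show that $12\bar\xi_j$ kills the inertia groups at the points of $\bar C\setminus\bar C^\circ$. Let
$\gamma\in\Delta$ generate an inertia group at $u=0$, $1$ or $\infty$. Then $\tau=t(\gamma)$ is a unit
times $1$, $1$ or $2$ respectively. So the corresponding inertia group of $\bar C$ is generated by
$\gamma^m$, with $m=q$ or $m=q/2$. Now $\xi(\gamma^m)=(1+\gamma+\dots+\gamma^{m-1})\xi(\gamma)$, and the
entries of the matrix of $1+\gamma+\dots+\gamma^{m-1}$ are $\Zp$-multiples of
\[
m,\qquad m(m-1)/2\qquad\mbox{and}\qquad m(m-1)(2m-1)/6 .
\]
Hence $6\xi(\gamma^m)\in mV$, and $12\xi(\gamma^m)\in qV$ as required.\ePf

\rem Suppose that $q=p$ and put $\lambda=1-\zeta_p$. Then Proposition~\ref{prop:classes} is closely
related to Greenberg's theorem~\cite{Gre} that the $\lambda^3$-torsion of the Jacobian of $C$ is rational
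over $\Q(\zeta_p)$. The $\lambda^2$-torsion, which corresponds to $\eta_2$, is what Kimura uses
in~\cite{Kim2}. Both authors argue with Jacobi sums, and the Galois action for higher powers of $p$ is
described by Ihara's power series~\cite{Iha}. The construction above is instead modelled on that of the
\'etale polylogarithm~\cite{Del}. It has the advantage of working over $\Z[1/p]$ from the start.

\section{Divisibility in Quadratic Fields}\label{sec:quad}
\begin{thm}\label{thm:quad}
There is an absolute constant $c$, a product of powers of $2$ and $3$, for which the following holds.
Given $n>1$, put $N=n$ if $(n,6)=1$ and $N=cn$ otherwise. Then for all but finitely many $x\in\Q$ the
field $F=\Q(\sqrt{1-4x^N})$ is quadratic, and

(i) if $F$ is imaginary then $K_4(\cO_F)$ has an element of order $n$;

(ii) if $F$ is real then $K_2(\cO_F)$ has an element of order $n$.
\end{thm}
\begin{cor}\label{cor:quad}
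For every $n>1$ there are $\gg_n X^{1/N}/\log X$ imaginary quadratic fields $F$ with $|d_F|\leq X$ such
that $K_4(\cO_F)$ has an element of order $n$. If $n$ is odd, one may also require that $n$ divide the
numerator of $L(-2,\chi)$, where $\chi$ is the character of $F$.
\end{cor}
Both statements rest on the fact that the classes of Section~\ref{sec:classes} survive almost every
specialisation. We prove this first.

\begin{lemma}\label{lem:falt}
Let $C/\Q$ be a smooth projective curve of genus $g\geq2$ with a map $x:C\to\PP^1$ of degree $2$. Let $M$ be
a finite Galois module which is cyclic as a group. Suppose that the geometric order of
$\eta\in H^1(C,M)$ is a prime power $m\geq5$. Then $P^*\eta\neq0$ in $H^1(\Q(P),M)$ for all but finitely
many $P\in C(\Qb)$ with $x(P)\in\Q$.
\end{lemma}
\bPf Let $Y\to C$ be an $M$-torsor representing $\eta$, and let $Y_1$ be a connected component of $\bar Y$.
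It is a cyclic \'etale cover of $\bar C$ of degree $m$. The hyperelliptic involution $\iota$ sends
$\bar\eta$ to $-\bar\eta$, so $Y_1\to\PP^1$ is Galois and any lift of $\iota$ acts on $\Z/m$ by inversion.
The inertia group at a Weierstrass point has order $2$. Hence the Galois group is dihedral, and each of
the $m$ lifts $\psi$ of $\iota$ is an involution. The fixed points of $\psi$ lie over the $2g+2$
Weierstrass points, and there are at most $\gcd(2,m)$ in each fibre. If $g'$ is the genus of $Y_1/\psi$,
the Riemann--Hurwitz formula gives
\[
4(g'-1)\ \geq\ m(2g-2)-\gcd(2,m)(2g+2)\ >\ 0 ,
\]
since $m\geq 8$ when $m$ is even. Thus $g'\geq2$.

Choose a number field $L$ over which all the $Y_1$ and all the $\psi$ are defined. By Faltings'
theorem~\cite{Fal} we may discard the points of $C(L)$. For any other $P$ with $x(P)\in\Q$, the extension
$L(P)/L$ is quadratic and its non-trivial automorphism $\sigma$ sends $P$ to $\iota P$. Suppose that
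$P^*\eta=0$. Then there is a point $y\in Y(\Q(P))$ above $P$, lying on some $Y_1$. The point $\sigma y$
of $Y_1$ lies above $\iota P$, so $\sigma y=\psi y$ for one of the lifts $\psi$. The image of $y$ in
$Y_1/\psi$ is therefore $L$-rational. By Faltings' theorem again, this leaves finitely many
possibilities for $P$.\ePf

\PfOf{Theorem~\ref{thm:quad}} First let $q\geq5$ be a power of a prime $p$, and consider
$F=\Q(\sqrt{1-4x^q})$ for $x\in\Q$. Since $C$ has genus at least $2$, any given field arises from only
finitely many $x$. We may therefore assume that $F$ is quadratic and that $w_2(F)$ and $w_3(F)$ divide
$24$. Put $j=2$ if $F$ is real and $j=3$ if it is imaginary.

Let $P\in C(F)$ be a point above $x$. It extends to an $R_F$-point of the proper scheme $\cC_q$, and we
obtain
\[
\eta_P:=P^*\eta_j\in H^1(R_F,\Z/q\,(j)) .
\]
Since $\sigma P=\iota P$, we have $\sigma\eta_P=-\eta_P$. Let $b$ be the order of $\beta(\eta_P)$ in
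$H^2(R_F,\Zp(j))$. Then $b\eta_P$ is the reduction of an element of $H^1(R_F,\Zp(j))$. By
(\ref{eq:crit}) it is killed by $24(\sigma-1)$, that is,
\[
48\,b\,\eta_P=0 .
\]
Now apply Lemma~\ref{lem:falt} to each of the finitely many multiples of $\eta_2$ and $\eta_3$ whose
geometric order is at least $5$. It shows that, outside a finite set of $x$, the geometric order of
$48b\eta_j$ is at most $4$ and so divides $12$. By Proposition~\ref{prop:classes} it follows that
\begin{equation}\label{eq:b}
b\ \geq\ q/c'_p,\qquad\mbox{where $c'_p$ is the $p$-part of $576\,c_p$.}
\end{equation}
Note that $c'_p=1$ for $p\geq5$. By (K2), the group $K_{2j-2}(\cO_F)$ has an element of order $b$.

Finally, put $c=c'_2c'_3$. For each prime $p$ dividing $n$, let $q$ be the $p$-part of $N$. Then $q\geq5$
and $q/c'_p$ is the $p$-part of $n$. Since $x^N=(x^{N/q})^q$ and $x\mapsto x^{N/q}$ is finite-to-one, the
Theorem follows on applying (\ref{eq:b}) for each such $p$.\ePf

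\PfOf{Corollary~\ref{cor:quad}} Take $x=1,\dots,T$. The resulting fields are imaginary and satisfy
$|d_F|\leq4T^N$. By a theorem of Dvornicich and Zannier (\cite{DZ}; see~\cite[\S2.2]{GL}), the fibres
over $1,\dots,T$ of a map of degree at least $2$ from a curve to $\PP^1$ generate $\gg T/\log T$ distinct
fields. This gives the count. For odd $p$ the class $\beta(\eta_P)$ lies in $H^2(R_F,\Zp(3))^-$, and
$H^1(R_F,\Zp(3))^-=0$ for all but finitely many $F$. The last assertion now follows from (K3).\ePf

\exa The finite set of exceptions in Theorem~\ref{thm:quad} is not effective, but the divisibility is
already visible for very small $x$. The values below come from the divisor-sum formulae of Siegel and
Cohen (see~\cite{Coh}).
\[
\begin{array}{c|c|c|l}
n&x&F&\\ \hline
5&2&\Q(\sqrt{-127})&L(-2,\chi)=-2^7\cdot5^2\\
7&2&\Q(\sqrt{-511})&L(-2,\chi)=-2^8\cdot7\cdot59\\
7&-2&\Q(\sqrt{57})&\zeta_F(-1)=7/3\\
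11&-1/2&\Q(\sqrt{114})&\zeta_F(-1)=44
\end{array}
\]

\medskip
Modulo $p$, twisting and duality allow the same three classes to reach other $K$-groups. We write
$K_{2m}(\cO_F)_p^-$ for the minus part of $K_{2m}(\cO_F)\otimes\Zp$.

\begin{thm}\label{thm:other}
Let $p\geq5$ be prime, let $s=(p-1)/2$ and let $m\geq1$.

(i) If $m\equiv0,1$ or $2\pmod s$, then $K_{2m}(\cO_F)_p^-\neq0$ for infinitely many quadratic fields $F$
with $(-1)^{m+1}d_F>0$.

(ii) If $m\equiv-1,-2$ or $-3\pmod s$, then $K_{2m}(\cO_F)_p^-\neq0$ for infinitely many real and
infinitely many imaginary quadratic fields $F$.

In particular, if $5\leq p\leq13$ and $k\geq2$, then $p$ divides the numerator of $L(1-k,\chi)$ for
infinitely many quadratic characters $\chi$ with $\chi(-1)=(-1)^k$.
\end{thm}
\bPf For $F\not\subset\Q(\mu_p)$ put $H^i(F;k)=H^i(R_F,\Z/p\,(k))^-$. This depends only on $k$ modulo
$p-1$, and $K_{2m}(\cO_F)_p^-/p\cong H^2(F;m+1)$ by (K2). Let $F^*=\Q(\sqrt{(-1)^sp\,d_F})$. Then
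\begin{equation}\label{eq:twist}
H^i(F;k)\cong H^i(F^*;k+s),
\end{equation}
because both sides are the same eigenspace of $H^i(R_{F(\mu_p)},\Z/p)$ (see~\cite[\S2]{JKPSZ}). Take $q=p$
and $j\in\{1,2,3\}$. By Proposition~\ref{prop:classes} and Lemma~\ref{lem:falt}, the class $P^*\eta_j$ is
a non-zero element of $H^1(F;j)$ for all but finitely many $x\in\Q$, where $F=\Q(\sqrt{1-4x^p})$.

In case (i), choose $j\equiv m+1\pmod s$. Using (\ref{eq:twist}) if necessary, we find infinitely many
$F$ of each signature with $H^1(F;m+1)\neq0$. For almost all of those with $(-1)^{m+1}d_F>0$ we have
$H^1(R_F,\Zp(m+1))^-=0$. So $\beta$ embeds $H^1(F;m+1)$ in $K_{2m}(\cO_F)_p^-$.

In case (ii), choose $j\equiv-m\pmod s$. The curve $C$ has a single point $\infty$ above $x=\infty$. It is
rational and fixed by $\iota$, so $\infty^*\eta_j=0$ and the corresponding torsor has a rational point
above $\infty$. Apply the implicit function theorem over each of the finitely many extensions of $\Q_p$
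of degree at most $2$. It shows that $P^*\eta_j$ is locally trivial at the places above $p$ once $|x|_p$
is large enough. This condition is compatible with either sign of $1-4x^p$. By Poitou--Tate
duality~\cite[Thm.~8.6.7]{NSW}, the locally trivial part of $H^1(F;j)$ is dual to a subgroup of
$H^2(F;1-j)$, which is therefore non-zero. Since $1-j\equiv m+1\pmod s$, we conclude by (\ref{eq:twist}).

If $p\leq13$ then $s\leq6$, so (i) and (ii) together cover every $m$. The last statement follows
from (K3).\ePf

\rem The cases $m\equiv0,-1\pmod s$ use only $\eta_1$ and amount to classical constructions of ideal
classes. They are included for the sake of the final assertion.

\section{Tame Kernels in Higher Degree}\label{sec:higher}
\begin{thm}\label{thm:higher}
Let $n\geq1$.

(i) For every $d\geq2$ there are infinitely many totally real fields $F$ of degree $d$, with Galois
closure of group $S_d$, such that $K_2(\cO_F)$ has an element of order $n$.

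(ii) There are infinitely many complex cubic fields $F$ such that $K_2(\cO_F)$ has an element of
order $n$.

(iii) There are infinitely many totally real cubic fields $F$ such that $K_2(\cO_F)$ contains
$(\Z/n)^2$.
\end{thm}
The Birch--Tate formula $|K_2(\cO_F)|=w_2(F)|\zeta_F(-1)|$ holds for totally real $F$ up to a power of
$2$~\cite{Wil}, and $w_2(F)$ is bounded in terms of $d$. So we deduce
\begin{cor}
For every $d\geq2$, any odd integer divides the numerator of $\zeta_F(-1)$ for infinitely many totally
real fields $F$ of degree $d$ with group $S_d$.\ePf
\end{cor}

Fix $d$, and let $w$ be a common multiple of the numbers $w_2(F)$ for all $F$ of degree $d$. The
Theorem will be deduced from the following criterion, whose proof we postpone to the end of the section.

\begin{prop}\label{prop:symbols}
Let $e\geq1$ and $N=ewn$. Let $g,f_1,\dots,f_r\in\Q(u)^\times$ be linearly independent in
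$\Qb(u)^\times/p$ for every prime $p$, with $g$ of degree $d$. Put $K=\Q(u,y)$, where $y^N=g(u)$. For
$k=1,\dots,r$, let $\theta_k$ be a product of symbols with entries in $\Q(u)^\times$, and suppose that
\[
\omega_k=\{f_k,y\}\,\theta_k\quad\mbox{satisfies}\quad\omega_k^{eN}=1\ \mbox{ in }K_2(K).
\]
Then for all $y_0\in\Q$ outside a thin set, the following holds. If $g(u_0)=y_0^N$ and $P=(u_0,y_0)$, then
$F=\Q(u_0)$ has degree $d$. Moreover, if $r>r_2(F)$, then the subgroup of $K_2(F)$ generated by the
specialisations $\omega_k(P)^e$ contains $(\Z/n)^{r-r_2(F)}$.
\end{prop}

\PfOf{Theorem~\ref{thm:higher}} Recall that $K_2(\cO_F)$ is the common kernel of the tame symbols
\[
\partial_v\{a,b\}=(-1)^{v(a)v(b)}a^{v(b)}b^{-v(a)}\bmod v
\]
at the finite places $v$ of $F$. Write $a\sim a'$ if $\pm a/a'$ is a principal unit at $v$. In that case
$\partial_v\{a,b\}=\pm\partial_v\{a',b\}$. Also $\partial_v\{a,a\}=\pm1$.

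The complement of a thin subset of $\Q$ is dense in any finite product of completions of $\Q$
(see~\cite[\S3.5]{Ser}), so we are free to impose finitely many open local conditions on $y_0$.
Furthermore, the curve $y^N=g(u)$ is geometrically irreducible. By enlarging the thin set we can thus
make $F$ linearly disjoint from any given number field. So each construction below produces infinitely
many fields. We drop the subscripts from $u_0$ and $y_0$ when computing tame symbols.

\medskip
\emph{Part (i).} Take $e=2d$ and $r=1$. For distinct positive integers $b_1,\dots,b_{d-1}$, put
\[
z_i=u/b_i^N,\qquad g=u\prod_i(1-z_i),\qquad f_1=u,\qquad
\omega=\{u,y\}\prod_i\{b_i,1-z_i\}^{-1}.
\]
The independence hypothesis is clear, as $g$ has a simple zero at $b_1^N$. The Steinberg relation gives
\[
\omega^N=\{u,u\}\prod_i\{u/b_i^N,\,1-z_i\}=\{u,-1\},
\]
so $\omega^{eN}=1$.

We choose the $b_i$ so that $g$ has $d-1$ distinct critical values. This is a non-empty Zariski-open
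condition, because every complex polynomial of degree $d$ with simple roots has the above form after a
translation and a scaling. Then $g(u)-T$ has group $S_d$ over $\Qb(T)$~\cite[\S4.4]{Ser}. Its splitting
field is unramified at $T=0$, whereas $\Qb(T^{1/N})$ is totally ramified there. So $g(u)-y^N$ has group
$S_d$ over $\Qb(y)$, and hence so does $g(u)-y_0^N$ over $\Q$ for $y_0$ outside a thin set.

Let $b=\prod_ib_i$, and let $S$ be the set of primes dividing $b\prod_{i<k}(b_i^N-b_k^N)$. We require
$y_0$ to be so small in $\mathbb{R}$ that $F$ is totally real, and to satisfy
${\rm ord}_\ell(by_0)<0$ for all $\ell\in S$. It remains to show that $(\partial_v\omega)^{2d}=1$ for
every finite place $v$.

Suppose first that $v(z_i)<0$ for all $i$. Then $1-z_i\sim u/b_i^N$, whence
$\partial_v\omega=\pm\partial_v\{u,by\}$ and $u^d\sim(by)^N$. Therefore
\[
(\partial_v\omega)^d=\pm\partial_v\{(by)^N,by\}=\pm1 .
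\]
Suppose on the other hand that $v(z_i)\geq0$ for some $i$. Then $v(u)\geq0$, so
$v(1-z_k)\geq-Nv(b_k)$ for all $k$, and hence $v(by)\geq0$. Thus $v$ does not lie above $S$. It follows
that the $b_k$ are units at $v$ and that at most one of the integral elements
$u,1-z_1,\dots,1-z_{d-1}$ is a non-unit. If none is, then $\partial_v\omega=1$. If $v(u)>0$, then
$u\sim y^N$ and $\partial_v\omega=\pm1$. If $v(1-z_k)>0$, then $v(1-z_k)=Nv(y)$ and
$\partial_v\omega=z_k^{\,v(y)}=1$.

So $\omega(P)^e\in K_2(\cO_F)$, and Proposition~\ref{prop:symbols} gives (i).

\medskip
\emph{Parts (ii) and (iii).} Take $d=3$, $e=12$, $r=2$ and
\[
\Phi=u^2-u+1,\qquad g=\frac{u\,\Phi}{u-1},\qquad f_1=u,\qquad f_2=1-u,\qquad \omega_k=\{f_k,y\}.
\]
The functions $g,f_1,f_2$ are independent modulo $p$-th powers, as $\Phi$ has simple roots. Let $f$ be
either of $f_1,f_2$. Then $\Phi=f^2-f+1=(1+f^3)/(1+f)$. Since $\{a,1+a\}^2=1$ for all $a$, we get
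\[
\{f,\Phi\}^6=\{f^3,1+f^3\}^2\{f,1+f\}^{-6}=1 .
\]
Also $\{f,u\}^2=\{f,u-1\}^2=1$. Hence $\{f,y\}^{6N}=\{f,g\}^6=1$.

Now let $v$ be a finite place of $F$. There are four cases.
\begin{itemize}
\item If $v(f)>0$, then $y^N\sim f^{\pm1}$, so $\partial_v\{f,y\}=\pm1$.
\item If $v(1-f)>0$, then $f\sim1$, so $\partial_v\{f,y\}=\pm1$.
\item If $v(f)<0$, then $y^N\sim f^2$, so $\partial_v\{f,y\}^2=\pm1$.
\item If $f$ and $1-f$ are units, then $\partial_v\{f,y\}=f^{v(y)}$. Here either $v(y)=0$, or else
$\Phi\equiv0$ and $f^6\equiv1$ modulo $v$.
\end{itemize}
Thus $\omega_k(P)^{12}\in K_2(\cO_F)$ for $k=1,2$.

Finally, $u_0$ is a root of $u^3-u^2+u=y_0^N(u-1)$, and $N$ is even. For small $y_0$ the roots are close
to $0$ and to the primitive sixth roots of unity, so $r_2(F)=1$. For large $y_0$ they are real, one being
close to $1$ and the others asymptotic to $\pm y_0^{N/2}$, so $r_2(F)=0$. Proposition~\ref{prop:symbols}
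gives (ii) in the first case and (iii) in the second.\ePf

\PfOf{Proposition~\ref{prop:symbols}} By Matsumoto's theorem, the identities $\omega_k^{eN}=1$ follow from
bilinearity and finitely many Steinberg relations. Let $X$ be the part of the curve $y^N=g(u)$ lying over
an open subset of the $u$-line, chosen so small that all the functions involved are units on $X$. Then
the identities persist after specialisation at any closed point $P$ of $X$. In particular the group
generated by the $\omega_k(P)$ is finite. The map $y:X\to\mathbb{A}^1$ has degree $d$.

It suffices to treat each prime $p$ dividing $n$ separately. Let $q$ be the $p$-part of $N$. Replacing
each symbol $\{a,b\}$ in $\omega_k$ by $\kappa_a\cup\kappa_b$ gives a class $\Omega_k\in H^2(X,\Zp(2))$,
and $eN\Omega_k=0$ by Lemma~\ref{lem:U}(i). We can therefore choose
\[
\xi_k\in H^1(X,\Z/q\,(2))\quad\mbox{with}\quad\beta(\xi_k)=e\,\Omega_k .
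\]
\begin{claim}\label{cl:indep}
If $\sum_km_k\bar\xi_k=0$ with $m_k\in\Z$, then $q$ divides $em_k$ for every $k$.
\end{claim}
To see this, let $\zeta$ be a primitive $q$-th root of unity, let $L=\Q(\zeta)$, and let $\tau$ be the
automorphism $y\mapsto\zeta y$ of $X_L$. It fixes the entries of $\theta_k$, so
$(\tau^*-1)\Omega_k=\kappa_{f_k}\cup\kappa_\zeta$. Now $\kappa_\zeta$ is, up to sign, the Bockstein of
$\zeta\in H^0(X_L,\mu_q)$. Hence, with a sign independent of $k$, the class
\[
(\tau^*-1)\xi_k\pm e\,\kappa_{f_k}\cup\zeta
\]
is killed by $\beta$, and so comes from $H^1(X_L,\Zp(2))$. The latter group restricts to zero on $\bar X$.
Indeed $H^1(\bar X,\Zp(2))$ is torsion-free with Frobenius weights $-3$ and $-2$, so it has no non-zero
invariants under ${\rm Gal}(\Qb/L)$. Consequently
\[
(\tau^*-1)\bar\xi_k=\mp e\,\bar\kappa_{f_k}\otimes\zeta .
\]
A relation $\sum m_k\bar\xi_k=0$ thus implies that $\prod f_k^{em_k}$ is a $q$-th power in $\Qb(u,y)$.
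By Kummer theory, $\prod f_k^{em_kN/q}$ is then a power of $g$ times an $N$-th power in $\Qb(u)$. The
independence of $g,f_1,\dots,f_r$ modulo $p$-th powers forces $q\mid em_kN/q$, and $N/q$ is prime to $p$.
This proves the Claim.

The $\xi_k$ are inflated from a finite quotient $G$ of $\pi_1(X)$ through which the action on $\mu_q$
factors. Apply Hilbert's irreducibility theorem to the corresponding connected cover of $X$, viewed as a
cover of the $y$-line. For $y_0$ outside a thin set, the fibre of $X$ over $y_0$ is a single closed point
with residue field $F$ of degree $d$, and ${\rm Gal}(\Qb/F)$ surjects onto $G$. Inflation is injective on
$H^1$, so $P^*$ is injective on the group generated by the $\xi_k$. Let $A\subset H^1(F,\Z/q\,(2))$ be the
image of this group. By Claim~\ref{cl:indep} there is a surjection
\[
A\longrightarrow(\Z/q')^r,\qquad\mbox{where $q'$ is the $p$-part of $wn$.}
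\]
Let $I$ be the image of $A\cap\ker\beta$ under this map. By (K1), $\ker\beta$ is a quotient of
$\Zp^{\,r_2(F)}\oplus\Zp/w$. So $wI$ can be generated by $r_2(F)$ elements. By the theory of elementary
divisors, $(\Z/q')^r/I$ has at least $r-r_2(F)$ cyclic factors whose order is divisible by the $p$-part
of $n$.

This last group is a quotient of $\beta(A)$. In turn, $\beta(A)$ is the image of the finite group
generated by the $\omega_k(P)^e$ under the homomorphism $K_2(F)\to H^2(F,\Zp(2))$ given by
$\{a,b\}\mapsto\kappa_a\cup\kappa_b$. Every quotient of a finite abelian group is isomorphic to one of
its subgroups, so the Proposition follows, and with it Theorem~\ref{thm:higher}.\ePf

\section{Remarks and Questions}
\subsection{The Other Signatures}
The class $\eta_2$ specialises non-trivially to imaginary quadratic fields as well as to real ones. For
imaginary $F$, however, $H^1(R_F,\Zp(2))^-$ has rank $1$, and we cannot exclude that $\eta_P$ is the
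reduction of one of its elements. The same happens for $\eta_3$ and real fields. This is the difficulty
which the fundamental unit causes for class groups of real quadratic fields. In
Theorem~\ref{thm:higher}(ii) it is overcome by having two independent classes on one curve, but we have
not found a hyperelliptic curve with that property. So the following is not settled here.
\begin{quest}
Does every prime divide $|K_2(\cO_F)|$ for infinitely many imaginary quadratic fields $F$, and
$|K_4(\cO_F)|$ for infinitely many real ones?
\end{quest}
Theorem~\ref{thm:other}(ii) answers both parts for $p=5$ and $p=7$.

\subsection{The Groups $K_{2m}$ for $m\geq3$}
To continue the construction of Section~\ref{sec:classes} by one more step, one would have to kill an
obstruction in $H^2(U,\Zp(4))$. This group is infinite, because $H^1(\Z[1/p],\Zp(3))$ has rank $1$. Nor
does the numerical evidence suggest that the same fields will serve: for the field $\Q(\sqrt{57})$ of the
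table, $\zeta_F(-3)=2867/30$ is prime to $7$. A different construction therefore seems to be needed for
the following question, of which Theorem~\ref{thm:other} settles the cases $5\leq p\leq13$.
\begin{quest}
Given $k\geq4$ and an odd prime $p$, does $p$ divide the numerator of $L(1-k,\chi)$ for infinitely many
quadratic characters $\chi$ with $\chi(-1)=(-1)^k$?
\end{quest}

\end{document}
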